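\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\def\r{\mathbb R}
\def\i{{\mathrm i}}
\def\d{\mathrm d}
\def\k{\mathbf k}
\newcommand{\z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\proofof}[1]{\vspace{0.25cm}\noindent\textbf{Proof of #1.}}

\title{Spectral rigidity of extensions of the Ornstein--Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov and Yuan classified the rational extensions of the Ornstein--Uhlenbeck process that are solvable by polynomials. We show that any infinite part of the spectrum already identifies this class, and that rationality need not be assumed. Suppose that the drift is smooth and, near infinity, equals $-x$ plus a convergent series in $1/x$. If the generator has infinitely many integer eigenvalues, then the drift is one of the rational drifts built from Hermite Wronskians. The same is true if infinitely many eigenvalues obey an algebraic equation in their index. We also find all confining rational potentials on the line whose spectrum contains an infinite arithmetic progression. The main tool is a criterion for trivial monodromy in terms of regularized Korteweg--de Vries integrals.
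\end{abstract}

\section{Introduction and main results}

The Ornstein--Uhlenbeck (OU) process \cite{UO} is the diffusion $\d Y_t=-Y_t\,\d t+\d W_t$, where $W$ is a Brownian motion. Its generator has two special properties, both shared with the quantum harmonic oscillator. The eigenfunctions are the Hermite polynomials $H_n$, and the eigenvalues are integers. Kuznetsov and Yuan \cite{KY} determined which rational perturbations of the drift preserve the first property. We determine which perturbations, in a much larger class, preserve even a small part of the second.

Let $\mathcal M$ be the set of real functions $f\in C^\infty(\r)$ that are given by a convergent series
\[
f(x)=\sum_{m=-\infty}^{d}f_mx^m,\qquad |x|>\rho,
\]
for some $d\in\z$ and $\rho\geqslant1$. The series extends $f$ holomorphically to $|z|>\rho$. Let $\mathcal A$ consist of those $f\in\mathcal M$ that vanish at infinity. Thus $\mathcal M$ contains all real rational functions without real poles, and $\mathcal A$ contains non-rational functions such as $x\log\frac{x^2+2}{x^2+1}$ and all real functions in $C_c^\infty(\r)$.

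By an \emph{extension of the OU process} we mean the diffusion
\[
\d X_t=-(X_t+R(X_t))\,\d t+\d W_t,\qquad R\in\mathcal A .
\]
Its generator $\mathcal L_R=\frac12\partial_x^2-(x+R)\partial_x$ acts in $L_2(\r,h^2\d x)$, where $h(x)=\exp(-x^2/2-\int_0^xR)$. Put $r:=\lim_{x\to\infty}xR(x)$. Then
\begin{equation}\label{eq:conj}
-2h\mathcal L_Rh^{-1}=-\partial_x^2+x^2+U+2r-1,\qquad U:=2xR-2r+R^2-R'\in\mathcal A .
\end{equation}
Since $U$ is bounded, $-\mathcal L_R$ has simple discrete spectrum $0=\lambda_0<\lambda_1<\cdots$.

For integers $1\leqslant k_1<\dots<k_\ell$ write $\k=(k_1,\dots,k_\ell)$, $H_\k=\Wr[H_{k_1},\dots,H_{k_\ell}]$ and $\k-1=(k_1-1,\dots,k_\ell-1)$. We call $\k$ a \emph{Krein--Adler sequence} if $\ell$ is even and $k_{2i}=k_{2i-1}+1$ for all $i$. We allow the empty sequence, with $H_\varnothing=1$. Set
\[
R_\k:=\frac{H_\k'}{H_\k}-\frac{H_{\k-1}'}{H_{\k-1}},\qquad V_\k:=x^2-2(\log H_\k)''.
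\]

In \cite{KY}, an extension with rational $R$ is called \emph{solvable} if, for one fixed function $w$ and all but finitely many $n$, it has an eigenfunction $wp_n$ with $p_n$ a polynomial of degree $n$. By \cite[Theorem 1]{KY}, this happens exactly when $R=R_\k$ for a Krein--Adler sequence $\k$. The proof rests on the classification of G\'omez-Ullate, Grandati and Milson \cite{GGM}. That argument uses the finiteness of the set of missing degrees to control the equation at each pole. Our main result removes this hypothesis, the rationality of $R$, and all assumptions on the eigenfunctions.

\begin{theorem}\label{thm:main}
For $R\in\mathcal A$ the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $R=R_\k$ for a Krein--Adler sequence $\k$.
\item[\rm(ii)] For some function $w$, infinitely many eigenvalues of $\mathcal L_R$ have an eigenfunction of the form $wp$, with $p$ a polynomial.
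\item[\rm(iii)] Infinitely many $\lambda_n$ lie in a single coset of $\z$.
\item[\rm(iv)] There is $c\in\r$ such that $\liminf_{n\to\infty}n^N\dist(\lambda_n-c,\z)=0$ for every $N$.
\item[\rm(v)] There is a nonzero polynomial $P$ such that $P(n,\lambda_n)=0$ for infinitely many $n$.
\end{itemize}
If these statements fail, then for some integer $j\geqslant0$ and some $c_j\neq0$,
\begin{equation}\label{eq:gap}
\lambda_n=n+r+c_jn^{-j-1/2}+O(n^{-j-3/2}),\qquad n\to\infty .
\end{equation}
\end{theorem}

A solvable extension satisfies (ii), so Theorem \ref{thm:main} contains the classification in \cite{KY}. The infinite sets in (ii), (iii) and (v) may be arbitrarily sparse.

The constants in \eqref{eq:gap} come from the conserved densities of the Korteweg--de Vries equation. For a smooth function $V$, define $\sigma_n=\sigma_n[V]$ by
\begin{equation}\label{eq:rec}
2\sigma_1=V,\qquad 2\sigma_{n+1}=-\sigma_n'-\sum_{i=1}^{n-1}\sigma_i\sigma_{n-i}.
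\end{equation}
Equivalently, $\sigma=\kappa+\sum_{n\geqslant1}\sigma_n\kappa^{-n}$ is a formal solution of $\sigma'+\sigma^2=V+\kappa^2$. For $V\in\mathcal M$ we set
\begin{equation}\label{eq:I}
I_j=I_j[V]:=\int_{-L}^L\sigma_{2j+1}\,\d x-\re\int_{\gamma_L}\sigma_{2j+1}\,\d z,\qquad j\geqslant0,
\end{equation}
where $L>\rho$ and $\gamma_L$ is the upper semicircle from $-L$ to $L$. By Cauchy's theorem, $I_j$ does not depend on $L$. A meromorphic function $V$ is said to have \emph{trivial monodromy} if, for every $E\in\C$, all solutions of $-\psi''+V\psi=E\psi$ are meromorphic in $\C$. The next theorem is the core of the paper.

\begin{theorem}\label{thm:monodromy}
Let $V\in\mathcal M$. If $|I_j|^{1/j}=o(j^2)$ as $j\to\infty$, then $V$ is a rational function with trivial monodromy.
\end{theorem}

For perturbations of the harmonic oscillator, the numbers $I_j$ can be read off from the spectrum.

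\begin{theorem}\label{thm:expansion}
Let $V=x^2+U$ with $U\in\mathcal A$, and let $E_0<E_1<\cdots$ be the eigenvalues of $-\partial_x^2+V$ in $L_2(\r)$. For every $m\geqslant0$,
\begin{equation}\label{eq:expansion}
E_n=2n+1+\frac2\pi\sum_{j=0}^{m-1}(-1)^jI_jE_n^{-j-1/2}+O(n^{-m-1/2}),\qquad n\to\infty .
\end{equation}
Moreover, exactly one of the following holds.
\begin{itemize}
\item[\rm(a)] $V=V_\k$ for a Krein--Adler sequence $\k$, all $I_j$ vanish, and $E_n=2n+1$ for large $n$.
\item[\rm(b)] $\limsup_{j\to\infty}j^{-2}|I_j|^{1/j}>0$.
\end{itemize}
\end{theorem}

So the series in \eqref{eq:expansion} either vanishes identically or diverges at least like $(2j)!$, up to a geometric factor. For $U\in C_c^\infty(\r)$ the expansion \eqref{eq:expansion} is due to Pushnitski and Sorrell \cite{PS}, who express the coefficients through heat invariants. To our knowledge the dichotomy is new even in that case. It shows that a nonzero $U\in C_c^\infty(\r)$ leaves only finitely many eigenvalues at odd integers.

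As an illustration, take $R=\alpha x/(x^2+a^2)$ with $a>0$. Then $I_0=\frac12\int_\r U=\pi\alpha(\alpha-4a^2)/(4a)$, so
\[
\lambda_n=n+\alpha+\frac{\alpha(\alpha-4a^2)}{4a\sqrt{2n}}+O(n^{-3/2}).
\]
The fraction vanishes for $\alpha=2$, $a^2=1/2$, which is the case $\k=(1,2)$.

Chalykh and Veselov \cite{CV} classified the rational potentials that are isochronous in classical mechanics, and pointed to equidistant spectra as the quantum analogue. Our next result solves the quantum problem for rational potentials on the whole line. No growth rate is prescribed.

\begin{theorem}\label{thm:general}
{\rm(a)} Let $V\in\mathcal M$ tend to $+\infty$ as $x\to\pm\infty$. The spectrum of $-\partial_x^2+V$ contains an infinite arithmetic progression if and only if $V(x)=\omega V_\k(\sqrt\omega(x-a))+c$ for a Krein--Adler sequence $\k$ and some $\omega>0$ and $a,c\in\r$.

{\rm(b)} Let $b\in\mathcal M$, and suppose that $\mu(x)=\exp(2\int_0^xb)$ is integrable on $\r$. The eigenvalues of $\frac12\partial_x^2+b\,\partial_x$ in $L_2(\r,\mu\,\d x)$ include an infinite arithmetic progression if and only if $b(x)=-\omega(x-a)-\sqrt\omega R_\k(\sqrt\omega(x-a))$ for a Krein--Adler sequence $\k$ and some $\omega>0$ and $a\in\r$.
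\end{theorem}

We do not treat potentials with a real pole, which are the subject of the half-line conjecture in \cite{CV}.

We now discuss the sharpness of Theorem \ref{thm:main}. Convergence of the series at infinity cannot be replaced by an asymptotic expansion. Indeed, the isospectral class of the harmonic oscillator is infinite-dimensional \cite{MT}, and the simplest example, due to Abraham and Moses \cite{AM}, corresponds to
\[
R(x)=e^{-x^2}\Big(t+\int_{-\infty}^xe^{-y^2}\d y\Big)^{-1},\qquad t>0.
\]
This is a real-analytic Schwartz function. For $D=\partial_x+x+R$, the operator \eqref{eq:conj} is $D^*D$, while $DD^*=-\partial_x^2+x^2+1$. Hence $\lambda_n=n$ for all $n$.

Nor can one replace the infinite set in (iii) by a finite set of fixed size, or fix the exponent $N$ in (iv). Since there are only countably many $R_\k$, this follows from our last result.

\begin{proposition}\label{prop:sharp}
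For every $N\geqslant1$ there are uncountably many rational $R\in\mathcal A$ such that $\lambda_n=n$ for $n\leqslant N$ and $\lambda_n=n+o(n^{-N})$ as $n\to\infty$.
\end{proposition}

Section \ref{sec:I} studies the integrals $I_j$ for arbitrary $V\in\mathcal M$ and proves Theorem \ref{thm:monodromy}. The idea is to use \eqref{eq:I} to trade the integral over $[-L,L]$ for one over a large semicircle, where the integrand is comparatively small. Positivity in the Zakharov--Faddeev trace identities \cite{ZF} then gives pointwise bounds on $\sigma_n$. These bounds force meromorphic continuation, as in Domrin's local inverse scattering theory \cite{Domrin}. The other results are proved in Section \ref{sec:proofs}.

\section{\texorpdfstring{The integrals $I_j$}{The regularized integrals}}\label{sec:I}

By \eqref{eq:rec}, $\sigma_n$ is a real polynomial in $V,V',\dots,V^{(n-1)}$, and each monomial with $m$ factors carries $n+1-2m$ derivatives in total. Let $\sigma_{\rm o}$ and $\sigma_{\rm e}$ be the odd and even parts of $\sigma$ with respect to $\kappa$. The odd part of the Riccati equation gives $\sigma_{\rm e}=-\frac12(\log(\sigma_{\rm o}/\kappa))'$. Therefore
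\begin{equation}\label{eq:exact}
\text{$\sigma_{2j}$ is the derivative of a polynomial in $V,V',\dots$ without constant term.}
\end{equation}
We write $\Sigma_N(z,\kappa):=\kappa+\sum_{n=1}^N\sigma_n(z)\kappa^{-n}$, and begin with a standard WKB estimate.

\begin{lemma}\label{lem:WKB}
Let $z(t)$, $0\leqslant t\leqslant1$, be a path made of finitely many real segments on which $V$ is smooth and smooth arcs near which $V$ is holomorphic. Fix $N\geqslant1$. Let $\kappa\to\infty$ through values for which $\re(\kappa z(t))$ is nondecreasing, and let $\psi$ solve $\psi''=(V+\kappa^2)\psi$ along the path. If
\[
\psi'/\psi=\Sigma_N+O(|\kappa|^{-N})
\]
at the initial point, then the same estimate holds uniformly on the path. The constants depend only on the initial constant, $N$, the length of the path, and bounds for $V,\dots,V^{(N)}$ on it.
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $\epsilon:=\Sigma_N'+\Sigma_N^2-V-\kappa^2=O(|\kappa|^{-N})$. The difference $\delta:=\psi'/\psi-\Sigma_N$ satisfies $\delta'+2\Sigma_N\delta=-\delta^2-\epsilon$. For $s\leqslant t$ and large $|\kappa|$ we have $|\exp(-2\int_{z(s)}^{z(t)}\Sigma_N\d z)|\leqslant2$. Variation of constants gives, up to the first zero of $\psi$,
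\[
|\delta(z(t))|\leqslant C|\kappa|^{-N}+C\sup_{s\leqslant t}|\delta(z(s))|^2 .
\]
By continuity, $|\delta|\leqslant2C|\kappa|^{-N}$ when $|\kappa|$ is large. Since $\delta$ would blow up at a zero of $\psi$, there is no such zero.
\end{proof}

The next lemma bounds a density pointwise by the integral of a higher density. It is the only place in this section where the reality of the potential is essential. The first half of the proof is a form of the trace identities of \cite{ZF}.

\begin{lemma}\label{lem:trace}
Let $Q\in C_c^\infty(\r)$ be real. Put $K:=1+8\int_\r|Q|$ and $J_n:=\int_\r\sigma_n[Q]$. Then for $n\geqslant1$,
\[
\sup_{x\in\r}|\sigma_n[Q](x)|\leqslant6K^{n+1}+4|J_{2n+3}|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $D_\pm:=\{|\kappa|\geqslant K,\ \pm\re\kappa\geqslant0\}$. Suppose that $F_\pm$ are continuous on $D_\pm$, holomorphic in the interior, and have the same asymptotic expansion $\sum_{n\geqslant-1}c_n\kappa^{-n}$, uniformly as $\kappa\to\infty$. Integrate $\kappa^{n-1}F_\pm$ around the two half-annuli $D_\pm\cap\{|\kappa|\leqslant\varrho\}$, add, and let $\varrho\to\infty$. This gives, for $n\geqslant1$,
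\begin{equation}\label{eq:Cauchy}
2\pi\i\,c_n=\int_{|\kappa|=K}\kappa^{n-1}F_\pm\,\d\kappa+\i^n\int_{|s|\geqslant K}s^{n-1}(F_+-F_-)(\i s)\,\d s,
\end{equation}
where $F_\pm$ is used on the half of the circle lying in $D_\pm$. We apply \eqref{eq:Cauchy} twice.

Let the support of $Q$ lie in $(-T,T)$. Let $f_\pm(x,\kappa)$ be the solution of $f''=(Q+\kappa^2)f$ that equals $e^{\kappa x}$ for $\pm x\leqslant-T$. It is entire in $\kappa$. We have
\[
e^{-\kappa x}f_+(x)=1+\int_{-\infty}^x\frac{1-e^{-2\kappa(x-y)}}{2\kappa}Q(y)e^{-\kappa y}f_+(y)\,\d y .
\]
The same formula, with a plus sign in the numerator, holds for $\kappa^{-1}e^{-\kappa x}f_+'(x)$, and $f_-$ is treated by symmetry. Since $e^{1/8}-1<1/4$, Gronwall's inequality yields
\begin{equation}\label{eq:Jost}
|e^{-\kappa x}f_\pm-1|\leqslant\tfrac14,\qquad|\kappa^{-1}e^{-\kappa x}f_\pm'-1|\leqslant\tfrac14,\qquad x\in\r,\ \kappa\in D_\pm .
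\end{equation}
By Lemma \ref{lem:WKB}, for every $N$ and uniformly in $x$,
\begin{equation}\label{eq:Jost2}
f_\pm'/f_\pm=\Sigma_N+O(|\kappa|^{-N}),\qquad\kappa\in D_\pm .
\end{equation}

For $x\geqslant T$ write $f_+=A(\kappa)e^{\kappa x}+B(\kappa)e^{-\kappa x}$. Then $A=\frac12e^{-\kappa T}(f_++\kappa^{-1}f_+')(T)$, so $|A-1|\leqslant1/4$ on $D_+$. Similarly, $|B|\leqslant1/4$ for imaginary $\kappa\in D_+$. For such $\kappa$ we also have $A(-\kappa)=\overline{A(\kappa)}$ and $|A|^2=1+|B|^2$. The second identity expresses the constancy of $\Wr[f_+,\overline{f_+}]$.

Integrating \eqref{eq:Jost2} over $[-T,T]$ shows that $\log A\sim\sum_{n\geqslant1}J_n\kappa^{-n}$ in $D_+$. By \eqref{eq:exact} this series is odd. Thus \eqref{eq:Cauchy} applies to $F_\pm(\kappa)=\pm\log A(\pm\kappa)$. Here $|F_\pm|\leqslant1$, and on the imaginary axis $F_+-F_-=\log(1+|B|^2)\geqslant|B|^2/2$. Using the index $2n+3$, we obtain
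\begin{equation}\label{eq:B}
\int_{|s|\geqslant K}s^{2n+2}|B(\i s)|^2\,\d s\leqslant4\pi\big(|J_{2n+3}|+K^{2n+3}\big).
\end{equation}

Next fix $x$ and take $F_\pm=f_\pm'/f_\pm$, so that $c_n=\sigma_n[Q](x)$. By \eqref{eq:Jost}, $|F_\pm|\leqslant2|\kappa|$. Since $f_+'f_--f_-'f_+=-2\kappa B$, we also have $|F_+-F_-|\leqslant4|\kappa B|$ on the imaginary axis. Hence
\[
|\sigma_n[Q](x)|\leqslant2K^{n+1}+\frac2\pi\int_{|s|\geqslant K}|s|^n|B(\i s)|\,\d s .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:B}, the last integral is at most $\sqrt{8\pi}\,(|J_{2n+3}|^{1/2}+K^{n+1})$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $Q$ be holomorphic, with $|Q|\leqslant M$, in the disc $|z-z_0|<\delta$. Then
\[
|\sigma_N[Q](z_0)|\leqslant2^N\Lambda^{N+1},\qquad\Lambda:=\max\{N/\delta,\sqrt M\}.
\]
\end{lemma}

\begin{proof}
For $1\leqslant n\leqslant N$, let $c_n2^n\Lambda^{n+1}$ be the maximum of $|\sigma_n|$ on $|z-z_0|\leqslant\delta(1-n/N)$. Cauchy's estimate and \eqref{eq:rec} give $c_1\leqslant\frac14$ and $c_{n+1}\leqslant\frac14(c_n+\sum_{i=1}^{n-1}c_ic_{n-i})$. The partial sums $S_n=c_1+\dots+c_n$ therefore satisfy $S_{n+1}\leqslant\frac14(1+S_n+S_n^2)$. By induction $S_N\leqslant1$.
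\end{proof}

Domrin \cite{Domrin} showed that local scattering data of Gevrey order less than one lead to globally meromorphic potentials. We need a borderline version of this principle, and we prove it directly with an integral equation of Gelfand--Levitan type.

\begin{lemma}\label{lem:mero}
Let $V$ be holomorphic near $0$, and suppose that $|\sigma_n(0)|^{1/n}=o(n)$. Then $V$ extends to a meromorphic function on $\C$ with trivial monodromy.
\end{lemma}

\begin{proof}
Put $\nu(\kappa):=\sum_{n\geqslant1}\sigma_n(0)\kappa^{-n}$ and $\Phi(y):=\sum_{n\geqslant1}\sigma_n(0)y^n/n!$. By hypothesis, $\Phi$ is entire. We first work in the ring $\C((\kappa^{-1}))[[x]]$ of power series in $x$ whose coefficients are formal Laurent series in $\kappa^{-1}$. Let $\Pi$ replace each coefficient by its polynomial part in $\kappa$.

Let $c,s\in\C[\kappa^2][[x]]$ be the solutions of $\psi''=(V+\kappa^2)\psi$ with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. The series $w:=\exp\int_0^x\sigma$ solves the same equation, with $w(0)=1$ and $w'(0)=\kappa+\nu$. Hence $w=c+(\kappa+\nu)s$. Define
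\[
g:=e^{-\kappa x}(c+\kappa s)\in\C[\kappa][[x]],\qquad(\mathcal Sg)(x,\kappa):=g(x,\kappa)-e^{-2\kappa x}g(x,-\kappa).
\]
Then $\mathcal Sg=2\kappa e^{-\kappa x}s$. Moreover $\Pi[e^{-\kappa x}w]=1$, because $\sigma-\kappa$ contains only negative powers of $\kappa$. Therefore
\begin{equation}\label{eq:g}
g+\Pi\Big[\frac{\nu}{2\kappa}\mathcal Sg\Big]=1 .
\end{equation}
This equation has only one solution in $\C[\kappa][[x]]$. Indeed, let $x^mg_m(\kappa)$ be the lowest term of a nonzero solution of the homogeneous equation. Then $g_m=-\Pi[\frac{\nu}{2\kappa}(g_m(\kappa)-g_m(-\kappa))]$, which is impossible because the right-hand side has smaller degree.

We now construct a solution of \eqref{eq:g} that is meromorphic in $x$. Taylor's formula with integral remainder gives
\[
\Pi[\kappa^{-n-1}e^{-\kappa y}]=-\int_0^y\frac{(t-y)^n}{n!}e^{-\kappa t}\,\d t .
\]
Consequently, as an identity of power series in $x$,
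\begin{equation}\label{eq:Pi}
\Pi\Big[\frac{\nu}{2\kappa}e^{-2\kappa xu}\Big]=-x\int_0^u\Phi(2x(v-u))e^{-2\kappa xv}\,\d v,\qquad0\leqslant u\leqslant1 .
\end{equation}
Consider the operator on $L_2(0,1)$ given by
\[
(T_xq)(v):=x\int_v^1\Phi(2x(v-u))\big(q(u)-q(1-u)\big)\,\d u .
\]
It is compact, it is an entire function of $x$, and $T_0=0$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, the equation
\begin{equation}\label{eq:Fredholm}
q_x(v)-(T_xq_x)(v)=-x\Phi(2x(v-1))
\end{equation}
has a solution $x\mapsto q_x\in L_2(0,1)$ that is meromorphic in $\C$ and holomorphic at $0$. Put
\[
\tilde g(x,\kappa):=1+\int_0^1q_x(u)e^{-2\kappa xu}\,\d u .
\]
Its Taylor series in $x$ belongs to $\C[\kappa][[x]]$, and
\[
\mathcal S\tilde g=1-e^{-2\kappa x}+\int_0^1\big(q_x(u)-q_x(1-u)\big)e^{-2\kappa xu}\,\d u .
\]
By \eqref{eq:Pi} and \eqref{eq:Fredholm},
\[
\tilde g+\Pi\Big[\frac{\nu}{2\kappa}\mathcal S\tilde g\Big]-1=\int_0^1\big(q_x(v)+x\Phi(2x(v-1))-(T_xq_x)(v)\big)e^{-2\kappa xv}\,\d v=0 .
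\]
Hence $\tilde g=g$. For every $\kappa\in\C$, the solutions $c$ and $s$ are therefore meromorphic in $\C$: they are the even part and $\kappa^{-1}$ times the odd part, in $\kappa$, of $e^{\kappa x}\tilde g$ (for $\kappa=0$, take the derivative in $\kappa$). So is $V=c''/c-\kappa^2$.
\end{proof}

\proofof{Theorem \ref{thm:monodromy}}
Choose $C$ and $d\geqslant0$ with $|V(z)|\leqslant C|z|^d$ for $|z|\geqslant2\rho$. Fix $L\geqslant4\rho$. Let $n$ be large and put $N:=2n+3$.

We first cut $V$ off, using a repeated convolution as in \cite[Sections 1.3--1.4]{Hormander}. Let $\phi$ be a smooth probability density supported in $[-1,1]$ with $\int|\phi'|\leqslant2$. Put $\phi_i(x):=(i/L)\phi(ix/L)$ and
\[
\theta:=\mathbf 1_{\{|x|\leqslant L(2+\log N)\}}*\phi_1*\dots*\phi_N,\qquad Q:=\theta V .
\]
Since $\sum_{i\leqslant N}1/i\leqslant1+\log N$, we have $\theta=1$ on $[-L,L]$ and $\theta=0$ outside $[-T,T]$, where $T:=L(3+2\log N)$. Placing one derivative on each of $\phi_1,\dots,\phi_p$ gives
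\[
|\theta^{(p)}|\leqslant p!\,(2/L)^p,\qquad0\leqslant p\leqslant N .
\]

Put $M:=C(2T)^d$. If $L\leqslant|z|\leqslant T$, then $V$ is holomorphic and bounded by $M$ in the disc of radius $L/2$ about $z$. Cauchy's estimates and the Leibniz rule give
\[
|Q^{(p)}(x)|\leqslant M(p+1)\,p!\,(2/L)^p\leqslant Mp!\,(4/L)^p,\qquad L\leqslant|x|\leqslant T,\quad p\leqslant N .
\]
Thus the Taylor polynomial of $Q$ at $x$ of degree $N-1$ is bounded by $2M$ in the disc of radius $L/8$. This polynomial determines $\sigma_N[Q](x)$. For fixed $L$, the quantities $T$, $M$ and $K=1+8\int|Q|$ are all $O((\log N)^{d+1})$. By Lemma \ref{lem:disc}, for large $N$, the number $2^N(8N/L)^{N+1}$ bounds both $|\sigma_N[Q]|$ on $L\leqslant|x|\leqslant T$ and $|\sigma_N[V]|$ on $\gamma_L$.

Since $Q=V$ on $[-L,L]$, definition \eqref{eq:I} gives
\[
\int_\r\sigma_N[Q]\,\d x=I_{n+1}+\re\int_{\gamma_L}\sigma_N[V]\,\d z+\int_{L\leqslant|x|\leqslant T}\sigma_N[Q]\,\d x .
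\]
By hypothesis $|I_{n+1}|^{1/N}=o(N)$. Hence the left-hand side has modulus at most $(17N/L)^N$ for large $N$. Lemma \ref{lem:trace} now yields
\[
\sup_{[-L,L]}|\sigma_n[V]|\leqslant6K^{n+1}+4(17N/L)^{n+3/2},
\]
and so $\limsup_nn^{-1}\sup_{[-L,L]}|\sigma_n[V]|^{1/n}\leqslant34/L$. As $L$ can be taken arbitrarily large,
\begin{equation}\label{eq:small}
\sup_J|\sigma_n[V]|^{1/n}=o(n)\quad\text{for every compact interval }J\subset\r .
\end{equation}

We next show that $V$ is real-analytic. By \eqref{eq:small}, there is $A$ such that $|\sigma_n|\leqslant A^nn!$ on $J$ for all $n\geqslant1$. We claim that
\begin{equation}\label{eq:analytic}
|\sigma_n^{(p)}|\leqslant A^n(2A+1)^p(n+p)!\quad\text{on }J,\qquad n\geqslant1,\ p\geqslant0 .
\end{equation}
Assume this for some $p$ and all $n$, and differentiate $\sigma_n'=-2\sigma_{n+1}-\sum_i\sigma_i\sigma_{n-i}$ exactly $p$ times. Euler's beta integral and the binomial theorem give
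\[
\sum_{q=0}^p\binom pq(i+q)!\,(n-i+p-q)!=\frac{i!\,(n-i)!}{(n+1)!}\,(n+p+1)! .
\]
The fractions on the right have sum at most $1$ over $1\leqslant i\leqslant n-1$. Hence
\[
|\sigma_n^{(p+1)}|\leqslant(2A^{n+1}+A^n)(2A+1)^p(n+p+1)!,
\]
which proves \eqref{eq:analytic}. The case $n=1$ shows that $V$ is real-analytic on $\r$.

By \eqref{eq:small} and Lemma \ref{lem:mero}, the germ of $V$ at $0$ extends to a meromorphic function on $\C$ with trivial monodromy. This function agrees with $V$ on $\r$, and therefore with the Laurent series of $V$ on $|z|>\rho$. It has at most a pole at infinity, so it is rational.
\qed

\section{Proofs}\label{sec:proofs}

We use the following known results.

\begin{itemize}
\item[(F1)] If $V=x^2+U$ has trivial monodromy, where $U$ is rational and vanishes at infinity, then $V=V_\k$ for a strictly increasing, possibly empty, sequence $\k$ of positive integers (Oblomkov \cite{Oblomkov}). The polynomial $H_\k$ has no real zeros if and only if $\k$ is a Krein--Adler sequence (Krein \cite{Krein}, Adler \cite{Adler}). See also \cite[Theorems 4.1 and 4.2]{GGM}.

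\item[(F2)] Let $\k$ be a Krein--Adler sequence. The functions $\Wr[H_{k_1},\dots,H_{k_\ell},H_n]/H_{\k-1}$, with $n\geqslant0$ and $n\notin\k$, form an orthogonal basis of eigenfunctions of $\mathcal L_{R_\k}$, with eigenvalues $-n$. The function $h_\k:=e^{-x^2/2}H_{\k-1}/H_\k$ is positive, and $-2h_\k\mathcal L_{R_\k}h_\k^{-1}=-\partial_x^2+V_\k+2\ell-1$. See \cite[Theorem 2 and Section 3]{KY}.

\item[(F3)] Let $U\in\mathcal A$ and $E\in\r$. Near each of $\pm\infty$, the equation $\psi''=(x^2+U-E)\psi$ has solutions asymptotic to $e^{-x^2/2}|x|^{(E-1)/2}$ and to $e^{x^2/2}|x|^{-(E+1)/2}$. In $\{|z|>\rho,\ \im z\geqslant0\}$ it has a solution
\[
\chi(z)=e^{z^2/2}z^{-(E+1)/2}(1+o(1)),\qquad z\to\infty,\quad0\leqslant\arg z\leqslant\pi .
\]
This is the classical Liouville--Green approximation \cite[Chapter 6]{Olver}, with phase $z^2/2-(E/2)\log z$. The solution $\chi$ is the one that is recessive at $\i\infty$.
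\end{itemize}

\proofof{Theorem \ref{thm:expansion}}
Fix $L>\rho$ and $N\geqslant1$. Let $E=\tau^2$ be a large eigenvalue, with $\tau>0$, and let $\chi$ be as in (F3). We first show that
\begin{equation}\label{eq:chi}
\chi'/\chi=\Sigma_N(z,\i\tau)+O(\tau^{-N})\quad\text{on }\gamma_L .
\end{equation}

The function $g(y):=\chi(\i y)$, $y\geqslant L$, tends to zero and solves $g''=(E+y^2-U(\i y))g$. For large $E$ the coefficient has positive real part. Hence $|g|^2$ is convex, and therefore $\re(\bar gg')\leqslant0$.

Apply Lemma \ref{lem:WKB} on the segment $[\i L,\i(L+1)]$, going down for $\kappa=\i\tau$ and going up for $\kappa=-\i\tau$. We obtain solutions $w_\pm$ with $w_\pm'/w_\pm=\Sigma_N(z,\pm\i\tau)+O(\tau^{-N})$, which we normalize by $w_\pm(\i(L+1))=1$. Write $\chi=\alpha w_++\beta w_-$. At $y=L+1$,
\[
0\geqslant\re(\bar gg')=\tau(|\beta|^2-|\alpha|^2)+O(\tau^{-1})(|\alpha|+|\beta|)^2,
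\]
so $|\beta|\leqslant2|\alpha|$ for large $\tau$. Since $w_-/w_+=O(e^{-2\tau})$ at $\i L$, the estimate \eqref{eq:chi} holds at $\i L$. Along the two quarter circles from $\i L$ to $\pm L$, the quantity $\re(\i\tau z)$ increases. Lemma \ref{lem:WKB} therefore gives \eqref{eq:chi}.

Let $\chi_+$ be the solution on $\r$ that equals $\chi$ for $x>\rho$. Let $\chi_-$ be the solution on $\r$ that equals $e^{\i\pi(E+1)/2}\chi$ for $x<-\rho$. By (F3),
\[
\chi_\pm(x)=e^{x^2/2}|x|^{-(E+1)/2}(1+o(1)),\qquad x\to\pm\infty .
\]
The leading term is real, so $\im\chi_\pm$ is a multiple of the solution that decays at $\pm\infty$. As $E$ is an eigenvalue, $\Wr[\im\chi_+,\im\chi_-]=0$.

By Lemma \ref{lem:WKB} on the real segment from $L$ to $-L$, the estimate \eqref{eq:chi} also holds for $\chi_+$ on $[-L,L]$. In particular, both $\chi_+$ and $\chi_-$ have logarithmic derivative $S+O(\tau^{-N})$ at $-L$, where $S:=\Sigma_N(-L,\i\tau)$. At this point,
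\[
0=\Wr[\im\chi_+,\im\chi_-]=\im S\,\im(\chi_+\overline{\chi_-})+O(\tau^{-N})|\chi_+\chi_-| .
\]
Since $\im S\sim\tau$, the argument of $\chi_-(-L)/\chi_+(-L)$ lies within $O(\tau^{-N})$ of $\pi\z$. On the other hand, integrating the logarithmic derivatives from $L$ to $-L$ along the two paths gives
\[
\frac{\chi_-(-L)}{\chi_+(-L)}=e^{\i\pi(E+1)/2}\exp\Big(\int_{-L}^L\Sigma_N\,\d x-\int_{\gamma_L}\Sigma_N\,\d z+O(\tau^{-N})\Big).
\]
The term $\i\tau$ of $\Sigma_N$ contributes nothing to the difference of the integrals. Neither do the terms of even index, by \eqref{eq:exact}. Taking $N=2m+1$ and using $(\i\tau)^{-2j-1}=-\i(-1)^j\tau^{-2j-1}$, we conclude that
\begin{equation}\label{eq:quant}
\dist\Big(E-\frac2\pi\sum_{j=0}^{m-1}(-1)^jI_jE^{-j-1/2},\ 2\z+1\Big)=O(E^{-m-1/2}).
\end{equation}

It remains to identify the odd integer. All the estimates above are uniform if $U$ is replaced by $sU$ with $0\leqslant s\leqslant1$. The $n$th eigenvalue $E_n(s)$ is continuous in $s$ and differs from $E_n(0)=2n+1$ by at most $\sup|U|$. By \eqref{eq:quant} with $m=0$, for large $n$ it stays within $1/2$ of the odd integers for all $s$. Hence $|E_n-2n-1|\leqslant1/2$, and \eqref{eq:expansion} follows.

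Suppose that (b) fails. By Theorem \ref{thm:monodromy}, $V$ is rational with trivial monodromy. It has no real poles, so (F1) gives $V=V_\k$ for a Krein--Adler sequence $\k$. By (F2), the spectrum is $\{2n+1-2\ell:n\geqslant0,\ n\notin\k\}$. Thus $E_n=2n+1$ for large $n$, and \eqref{eq:expansion} forces all $I_j$ to vanish. So (a) holds. Clearly (a) excludes (b).
\qed

\proofof{Theorem \ref{thm:main}}
Let $V=x^2+U$, with $U$ as in \eqref{eq:conj}. Then
\begin{equation}\label{eq:lambda}
2(\lambda_n-n-r)=E_n-2n-1\to0 .
\end{equation}

We first observe that alternative (a) of Theorem \ref{thm:expansion} implies (i). This step is taken from \cite{KY}. If $V=V_\k$, then $h$ and $h_\k$ are positive $L_2$ eigenfunctions of $-\partial_x^2+V$. They are not orthogonal, and the spectrum is simple, so they are proportional. Taking logarithmic derivatives gives $R=R_\k$.

Consequently, if (i) fails, then (b) holds and there is a smallest $j$ with $I_j\ne0$. Now \eqref{eq:expansion} and \eqref{eq:lambda} give \eqref{eq:gap}, with $c_j=(-1)^jI_j/(2^{j+1/2}\pi)$.

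By (F2), statement (i) implies (ii). It also implies (v), since then $\lambda_n=n+\ell$ for large $n$.

Assume (ii), and let $\varphi_n$ denote an eigenfunction for $\lambda_n$. Applying (F3) to $h\varphi_n$, we get $\varphi_n/\varphi_m\sim Cx^{\lambda_n-\lambda_m}$ as $x\to+\infty$, with $C\ne0$. If this ratio is rational, then $\lambda_n-\lambda_m\in\z$. Hence (ii) implies (iii), which clearly implies (iv).

Assume (iv). By \eqref{eq:lambda} we have $c-r\in\z$, so $\dist(\lambda_n-c,\z)=|\lambda_n-n-r|$ for large $n$. This is incompatible with \eqref{eq:gap}. Hence (iv) implies (i).

Finally, assume (v). Put $t_n:=E_n^{-1/2}$ and $y_n:=E_n-2n-1$ for large $n$, and define
\[
F(t,y):=t^{2\deg P}P\Big(\frac{t^{-2}-1-y}2,\frac{t^{-2}-1}2+r\Big).
\]
This is a nonzero polynomial, and $F(t_n,y_n)=0$ for infinitely many $n$. By \eqref{eq:expansion}, $y_n$ has the asymptotic expansion $\hat y(t_n)$, where
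\[
\hat y(t):=\frac2\pi\sum_{j\geqslant0}(-1)^jI_jt^{2j+1}.
\]
If the formal series $F(t,\hat y(t))$ had a nonzero leading term $ct^m$, we would have $F(t_n,y_n)\sim ct_n^m\ne0$. Thus $F(t,\hat y(t))=0$. By Puiseux's theorem, a formal power series that is algebraic over $\C(t)$ converges. Therefore $|I_j|^{1/j}$ is bounded, alternative (a) holds, and so does (i).
\qed

\proofof{Theorem \ref{thm:general}}
In both parts, sufficiency follows from (F2) by scaling.

(a) Suppose that the spectrum contains $\alpha+\beta m$ for all integers $m\geqslant0$. It is bounded below, so $\beta>0$ and $E_n\leqslant\alpha+\beta n$. If $V$ has degree greater than two at infinity, then for each $\omega>0$ we have $V\geqslant\omega^2x^2-C_\omega$. The min-max principle gives $E_n\geqslant\omega(2n+1)-C_\omega$, a contradiction for $2\omega>\beta$.

Hence the degree is two. After an affine change of variable and the addition of a constant, we may assume that $V=x^2+U$ with $U\in\mathcal A$. Since $E_n-2n-1\to0$, the distance from $\alpha+\beta m$ to $2\z+1$ tends to zero. This forces $\beta\in2\z$ and $\alpha\in2\z+1$. Thus $E_n=2n+1$ for infinitely many $n$. By \eqref{eq:expansion} all $I_j$ vanish, and Theorem \ref{thm:expansion} gives $V=V_\k$.

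(b) Conjugation by $\sqrt\mu$ turns $-2(\frac12\partial_x^2+b\partial_x)$ into the nonnegative operator $-\partial_x^2+V$, where $V=b^2+b'$. If $b$ is bounded, integrability of $\mu$ forces $b(\infty)=0$. Then $V$ is integrable, so there are no positive eigenvalues and hence no infinite progression.

If $b$ is unbounded, part (a) applies and shows that $b$ has degree one. Its leading coefficient is negative, because $\mu$ is integrable. An affine change of variable reduces the generator to $\omega\mathcal L_R$ with $R\in\mathcal A$. The proof of (a) shows that $E_n=2n+1$ infinitely often. By \eqref{eq:lambda}, statement (iii) of Theorem \ref{thm:main} holds, so $R=R_\k$.
\qed

\proofof{Proposition \ref{prop:sharp}}
Let $\mathcal R$ be the space of rational $R\in\mathcal A$ with $R=O(|x|^{-2N-4})$. For such $R$ we have $r=0$ and $U=2xR-R'+R^2$. Consider the map
\[
\Psi(R):=(\lambda_1,\dots,\lambda_N,I_0,\dots,I_N),\qquad\Psi(0)=(1,\dots,N,0,\dots,0).
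\]
It is smooth on finite-dimensional subspaces of $\mathcal R$, because the eigenvalues are simple and the $I_j$ are polynomial in $R$. We compute its differential at $0$ in a direction $R$.

By first-order perturbation theory, the derivative of $\lambda_n$ is a positive multiple of
\[
\int_\r(2xR-R')H_n^2e^{-x^2}\d x=2\int_\r RH_nH_n'e^{-x^2}\d x .
\]
Now let $j\leqslant N$. The linearization of $\sigma_{2j+1}$ at $V=x^2$ in the direction $2xR-R'$ is $O(|z|^{-3})$. We may therefore let $L\to\infty$ in the linearization of \eqref{eq:I} and integrate by parts. The derivative of $I_j$ becomes
\[
\int_\r P_j\,(2xR-R')\,\d x=\int_\r(2xP_j+P_j')R\,\d x,
\]
where $P_j$ is a polynomial. A monomial of $\sigma_{2j+1}$ with $m$ factors contributes a multiple of $x^{4m-2j-4}$ to $P_j$, or zero if this exponent is negative. The only monomial with $m=j+1$ is $\binom{1/2}{j+1}V^{j+1}$, as one sees by taking $V$ constant. Hence $\deg P_j=2j$.

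It follows that the $2N+1$ functions $H_nH_n'e^{-x^2}$ and $2xP_j+P_j'$ are linearly independent. Each is integrable against $(1+x^2)^{-N-2}$. Bounded rational functions are dense in $C(\r\cup\{\infty\})$, so no nontrivial combination of these functions annihilates $\mathcal R$. Thus the differential of $\Psi$ is surjective on some subspace of dimension $2N+2$. By the implicit function theorem, $\Psi(R)=\Psi(0)$ along a nonconstant curve in this subspace. On that curve $\lambda_n=n$ for $n\leqslant N$, and \eqref{eq:expansion} gives $\lambda_n=n+O(n^{-N-3/2})$.
\qed

\end{document}
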